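\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\tO}{\tilde O}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\inj}{\mathrm{inj}}

\title{Heterogeneous Multi-Reference Alignment\\ at the Square-Root Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
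In heterogeneous continuous multi-reference alignment, the method of moments asks us to recover $K$ signals in $\R^p$ from the sum of their third moments, averaged over $\mathrm{SO}(2)$. For Gaussian signals, Moitra and Wein gave an algorithm that outputs a long list of approximate solutions when $K\le p^\delta$ for a small constant $\delta$. They conjectured that the limit for efficient algorithms is $K\sim\sqrt p$.

We give a polynomial-time algorithm for all $K\le c_0\sqrt p$, where $c_0>0$ is an absolute constant. It outputs exactly one vector per signal, reaches accuracy $\varepsilon$ in time polynomial in $p$ and $\log(1/\varepsilon)$, and is stable under adversarial error. We also show that the exponent $1/2$ is optimal in the low-degree polynomial model, even when the third moment is known exactly.
\end{abstract}

\section{Introduction}

Many latent variable models can be learned by decomposing a moment tensor $\sum_{i\le r}a_i^{\otimes3}$. When the $a_i\in\R^p$ are independent and random, the picture is fairly complete. Efficient algorithms reach rank $p^{3/2}/\mathrm{polylog}(p)$ \cite{MSS16,DdL22}, and low-degree polynomials fail at ranks much larger than $p^{3/2}$ \cite{Wei23}.

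Much less is known when the model has a continuous symmetry, as in cryo-electron microscopy. The basic example is \emph{heterogeneous continuous multi-reference alignment} (MRA). There are $K$ unknown band-limited functions $\theta^1,\dots,\theta^K\in\R^p$ on the circle, and each sample is a noisy, randomly rotated copy of one of them. The third moment is proportional to
\begin{equation}\label{eq:T}
T=\sum_{k=1}^K\E_g\big[(g\cdot\theta^k)^{\otimes3}\big],\qquad g\text{ uniform in }\mathrm{SO}(2).
\end{equation}
Each signal contributes a continuum of dependent rank-one terms, so the usual decomposition algorithms do not apply.

Moitra and Wein \cite{MW19} gave the first efficient algorithm for this problem. For Gaussian signals and $K\le p^\delta$, it outputs $p^{O(1/\varepsilon^4)}$ vectors such that each signal has squared correlation $1-\varepsilon-o(1)$ with one of them. Their proof needs $\delta<1/50$, and they observe that their tensor network cannot go past $\delta=2/9$. They conjectured that the true threshold is $K\sim\sqrt p$, and asked how to pick the correct solutions out of the list.

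In this paper we reach the conjectured threshold with no logarithmic loss, and we replace list recovery by recovery of the $K$ orbits to any desired accuracy. In the other direction, we show that if $K\ge CD^{5/2}\sqrt p$ then polynomials of degree $D$ in $T$ cannot even estimate the fourth moment of the signals.

Our approach is to postpone breaking the rotational symmetry. For a fixed shift $s$, a rotation multiplies the vector of products of Fourier coefficients $(\hat\theta^k_{a+s}\overline{\hat\theta^k_a})_a$ by a scalar. Each orbit therefore determines a single line, and the $K$ orbits determine a subspace of dimension $K$. We find these subspaces from a network with just two copies of $T$. Entrywise multiplication relates the subspaces for the shifts $s$, $t$ and $s+t$, and this lets us separate the signals by decomposing a nearly orthogonal $K\times K\times K$ tensor. Only after that do we choose a point on each orbit.

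\section{Orbit recovery problems}

\subsection{Problem statement}

We use the model of \cite{MW19}. Let $p=2n$, and index the coordinates of $\R^p$ by the frequencies $\Omega=\{\pm1,\dots,\pm n\}$. The Fourier coefficients of $\theta\in\R^p$ are $\hat\theta_{\pm a}=(\theta_a\pm\im\theta_{-a})/\sqrt2$ for $a>0$. The rotation by angle $g$ multiplies $\hat\theta_a$ by $e^{\im ag}$. A sample is $g\cdot\theta^k+\xi$, where $g$ and $k\in[K]$ are uniform and $\xi\sim\mathcal N(0,\sigma_0^2\,\Id)$. We measure error by
\[
\mathrm{dist}(\tau,\theta)=\min_g\|\tau-g\cdot\theta\|.
\]
In \emph{discrete MRA} the group is instead $\Z/p$, acting by cyclic shifts of the coordinates.

\subsection{Method of moments}

In the Fourier basis, the $d$th moment $\sum_k\E_g[(g\cdot\theta^k)^{\otimes d}]$ has entries
\begin{equation}\label{eq:moments}
\mathbf 1_{a_1+\dots+a_d=0}\sum_{k=1}^K\hat\theta^k_{a_1}\cdots\hat\theta^k_{a_d}.
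\end{equation}
For large $\sigma_0$, the number of samples needed to estimate it scales as $\sigma_0^{2d}$. The first two moments do not determine the orbits, and an algorithm that uses only the third has the optimal dependence $\sigma_0^6$ on the noise \cite{BBK23}.

\subsection{Efficient algorithms}

For $K=1$, frequency marching recovers the Fourier coefficients one at a time \cite{BBM18}. Liu and Moitra \cite{LM21} gave a stable quasi-polynomial version for $\mathrm{SO}(3)$, and handled mixtures by using higher moments. Recent algorithms for dihedral and projected MRA \cite{WW26} concern a single signal.

For discrete MRA the third moment has rank at most $Kp$, so tensor decomposition is available \cite{PWB19}. Boumal, Bendory, Lederman and Singer \cite{BBLS18} conjectured the threshold $K\sim\sqrt p$ on the basis of experiments. Wein \cite{Wei18} reached it up to logarithmic factors by adapting \cite{MSS16}. For the continuous problem with third moments and growing $K$, we know of no improvement on \cite{MW19}.

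\section{Results and techniques}

\subsection{Notation}

An event has \emph{overwhelming probability} (w.o.p.) if, for large $p$, it fails with probability at most $\exp(-c'\log^3p)$ for some constant $c'>0$. We intersect polynomially many such events without comment. The notation $\tO(\cdot)$ suppresses powers of $\log p$. The letter $C$ denotes an absolute constant that may change from line to line.

We write $\|\cdot\|$ for the Euclidean or spectral norm, $\|\cdot\|_F$ for the Frobenius norm, $\|\cdot\|_\infty$ for the largest modulus of an entry, and $\circ$ for the entrywise product. A 3-tensor $\Lambda$ is identified with the trilinear form $\Lambda(u,v,w)=\sum\Lambda_{ijl}u_iv_jw_l$. Its injective norm $\|\Lambda\|_\inj$ is the maximum of $|\Lambda(u,v,w)|$ over complex unit vectors. A \emph{flattening} of $\Lambda$ is a matrix with one mode indexing the rows and the other two indexing the columns. Its norm is at least $\|\Lambda\|_\inj$.

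\subsection{Main results}

\begin{theorem}[recovery up to the square-root threshold]\label{thm:main}
There are absolute constants $c_0,C>0$ and a randomized algorithm with the following guarantee. Let $K\le c_0\sqrt p$, let $\theta^1,\dots,\theta^K\sim\mathcal N(0,\Id/p)$ be independent, and let $T$ be as in \eqref{eq:T}. The input is $\varepsilon\in(0,1/2)$ and a real tensor $T+E$, where $E$ may depend arbitrarily on the signals and $\|E\|_\infty\le c_0\,p^{-7/4}$. The algorithm runs in time $\mathrm{poly}(p,\log(1/\varepsilon))$. With overwhelming probability it outputs $\tau_1,\dots,\tau_K\in\R^p$ such that, after reordering,
\[
\Big(\sum_{k=1}^K\mathrm{dist}(\tau_k,\theta^k)^2\Big)^{1/2}\le C\,p^{3/2}\|E\|_\infty+\varepsilon .
\]
\end{theorem}

Running time counts arithmetic operations. For $E=0$ the error is at most $\varepsilon$. For every admissible $E$ it is $O(p^{-1/4})+\varepsilon$, so listing the rotations of the $\tau_k/\|\tau_k\|$ by multiples of $p^{-2}$ gives the conclusion of \cite{MW19} with correlation $1-o(1)$.

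The hypothesis on $E$ in \cite{MW19} is $\|E\|_\infty\le K^{-8}p^{-4}/\mathrm{polylog}(p)$, which takes $\tO(\sigma_0^6K^{18}p^8)$ samples. For $\sigma_0\ge1$, ours is met by $K$ times the empirical third moment of $\tO(\sigma_0^6K^2p^{7/2})$ samples. The theorem also removes the logarithmic factors from the known range for discrete MRA (see Appendix~\ref{app:discrete}).

\begin{corollary}\label{cor:discrete}
In discrete MRA with $K\le (c_0/2)\sqrt p$ independent signals from $\mathcal N(0,\Id/p)$, w.o.p.\ all signals can be recovered from the exact third moment, up to cyclic shifts and error $\varepsilon$, in time $\mathrm{poly}(p,\log(1/\varepsilon))$.
\end{corollary}

For the lower bound we use the low-degree estimation framework of Schramm and Wein \cite{SW22}. The quantity to be estimated must be invariant under rotating and reordering the signals, so we take an entry of the fourth moment. Call a multiset $q$ of four frequencies \emph{irreducible} if its elements sum to zero but no two of them do. Put
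\[
Q=\sum_{k=1}^K\prod_{a\in q}\hat\theta^k_a,\qquad
\mathrm{MMSE}_D(q)=\inf_{\deg f\le D}\frac{\E|f(T)-Q|^2}{\E|Q|^2},
\]
where $f$ ranges over complex polynomials in the entries of $T$. We have $\E Q=0$, so the best constant estimator achieves the value $1$. An algorithm that recovers the orbits as in Theorem~\ref{thm:main} computes $Q$ to any accuracy from $T$.

\begin{theorem}[low-degree threshold]\label{thm:lower}
Let $\theta^1,\dots,\theta^K\sim\mathcal N(0,\Id/p)$ be independent.
\begin{itemize}
\item[(a)] If $D\ge1$ and $K\ge CD^{5/2}\sqrt p$, then $\mathrm{MMSE}_D(q)\ge1-C/K$ for every irreducible $q$.
\item[(b)] If $K\le c_0\sqrt p$, $D\ge C\log p$ and $p$ is large, then $\mathrm{MMSE}_D(q)\le1/10$ for some irreducible $q$.
\end{itemize}
\end{theorem}

Thus for $K\ge p^{1/2+\delta}$, polynomials of degree $o(p^{2\delta/5})$ are asymptotically no better than a constant. This is an unconditional statement about polynomials, but only evidence about general algorithms. At logarithmic degree it leaves a polylogarithmic window above $\sqrt p$, which we do not close. We also do not address the use of superpolynomial time beyond the threshold, which \cite{JMX26} studies for tensors with independent components. The exponent in our running time is a large absolute constant.

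\subsection{Summary of techniques}

The algorithm has five steps.
\begin{enumerate}
\item \emph{Subspaces.} Contracting two copies of $T$ along one leg gives a block-diagonal matrix with one block per shift. On suitable intervals of frequencies, each nonzero shift gives a rank-$K$ matrix with singular values of order $p$, plus noise of norm $O(K_0\sqrt p)$, where $K_0\asymp\sqrt p$ is our upper bound on $K$. The contraction is the one used in \cite{GM15}. Truncating it to low rank before lifting further follows \cite{HSS19,DdL22}. The inequalities of \cite{BBvH23,BvH24} avoid logarithmic losses.
\item \emph{Products.} The subspaces are known only up to a small constant error. We compute their multiplication table with a semidefinite program that tolerates this error and controls the flattenings. The program is modeled on robust moment estimation \cite{KS17,PP24}.
\item \emph{Separation.} Random contractions, as in \cite{MSS16}, separate the signals. One unknown phase per signal and shift remains. We determine these phases by a constructive form of the stability of Cauchy's equation \cite{Hye41}.
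\item \emph{Single signals.} We extend each signal to all frequencies by marching in long strides, as in \cite{LM21}, and improve it by a weighted tensor power method.
\item \emph{Joint refinement.} A constrained Gauss--Newton iteration removes the remaining interference between the signals.
\end{enumerate}
The last two steps both rest on a spectral gap for one explicit averaging operator.

Our lower bound constructs a dual certificate as a function of the hidden signals, a strategy related to \cite{Wei23,SW25}. The input has no additive noise, so the Gaussian cumulant bound of \cite{SW22} does not apply. Instead we use the independence of the $K$ summands of $T$ to build the certificate from $U$-statistics, with coefficients obtained by inverting a power series.

\section{Proof for continuous MRA}

Fix a sufficiently small absolute constant $\kappa>0$, put $K_0=\kappa\sqrt n$, and assume $K\le K_0$. \emph{The constants in $C$ and $O(\cdot)$ do not depend on $\kappa$.} Those in $\tO(\cdot)$ and $o(\cdot)$ may, and $p$ is large in terms of $\kappa$. For vectors and matrices, an error term $O(r)$ has norm $O(r)$.

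\subsection{Preliminaries}

\subsubsection{Concentration}

A polynomial $f$ of degree $d$ in Gaussian variables satisfies $\|f\|_{L^r}\le(r-1)^{d/2}\|f\|_{L^2}$ for $r\ge2$ (hypercontractivity; see \cite[Chapter~5]{Jan97}). For bounded $d$ it follows that $|f-\E f|\le\tO(\sqrt{\operatorname{Var}f})$ w.o.p. For matrices we use the following known results.

\begin{theorem}\label{thm:conc}
Let $Y=\sum_iZ_i$ be a sum of independent centered complex matrices with at most $d\ge2$ rows and columns. Suppose that
\[
\max\{\|\E YY^*\|,\|\E Y^*Y\|\}\le\sigma^2,\qquad \sup_{\|A\|_F\le1}\E|\langle A,Y\rangle|^2\le\nu^2 .
\]
If $\|Z_i\|\le R$ for all $i$ and $t\ge\log d$, then with probability at least $1-Cde^{-t}$,
\begin{itemize}
\item[(a)] $\|Y\|\le C(\sigma\sqrt t+Rt)$;
\item[(b)] $\|Y\|\le2\sigma+C\big(\sqrt{\nu\sigma}\,t^{3/4}+R^{1/3}\sigma^{2/3}t^{2/3}+Rt\big)$.
\end{itemize}
If instead $Y$ is Gaussian, then
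\begin{itemize}
\item[(c)] $\E\|Y\|\le C\sigma\sqrt{\log d}$.
\end{itemize}
\end{theorem}

Parts (a) and (c) are the matrix Bernstein and Gaussian series inequalities \cite{Tro15}. Part (b) is \cite[Corollary~2.7]{BvH24} combined with \cite[Corollary~2.2]{BBvH23}, applied to the self-adjoint dilation of $Y$. One may always take $\sigma^2=d\nu^2$. We use $t=\log^3p$ throughout, together with two routine devices.

\emph{Truncation.} Our summands have polynomially bounded second moments, but satisfy $\|Z_i\|\le R$ only w.o.p. This suffices. Replacing $Z_i$ by $Z_i\mathbf 1_{\|Z_i\|\le R}$ and recentering does not increase $\sigma$ or $\nu$, at most doubles $R$, and w.o.p.\ changes $Y$ by a superpolynomially small amount.

\emph{Averaging.} Suppose that, in some norm, $\|Y\|\le r$ w.o.p.\ and $\E\|Y\|^2\le p^{O(1)}$. Then any conditional expectation of $Y$ has norm at most $r+1$ w.o.p. To see this, apply the inequalities of Jensen and Markov to $(\|Y\|-r)_+$.

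\begin{lemma}\label{lem:gram}
Let $f_1,\dots,f_\ell$, with $\ell\le2n$, be polynomials of bounded degree in a family of independent Gaussians. Suppose each has mean zero and variance $O(1)$, and shares variables with $O(1)$ of the others. Let $A_{ik}$ be the value of $f_i$ on the $k$th of $K$ independent copies of the family. Then w.o.p.
\[
\Big\|A^*A-\sum_i\E|f_i|^2\cdot\Id\Big\|\le\tO(\sqrt{nK})=o(n),
\]
and row $i$ of $A$ has squared norm $K\,\E|f_i|^2+\tO(\sqrt K)$.
\end{lemma}
\begin{proof}
The second claim is hypercontractivity. For the first, split the rows into $O(1)$ classes of independent rows. A row $\zeta$ has independent centered entries, so $\E\|\zeta\|^2\zeta\zeta^*$ is diagonal with entries $O(K)$. Apply Theorem~\ref{thm:conc}(a) to each class with $\sigma^2=O(nK)$ and $R=\tO(K)$.
\end{proof}

We also use Wedin's theorem \cite{Wed72}. If $A$ has rank $r$ and nonzero singular values at least $\lambda$, and $\|A'-A\|\le\gamma\lambda$ with $\gamma\le1/4$, then the matrices of the top $r$ left singular vectors of $A$ and $A'$ differ by $O(\gamma)$, up to a unitary $r\times r$ factor.

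\subsubsection{Fourier basis}

Put $x^k=\sqrt p\,\hat\theta^k$. The $x^k_a$ with $a>0$ are independent standard complex Gaussians, and $x^k$ lies in the real vector space $\cH=\{u\in\C^\Omega:u_{-a}=\bar u_a\}$. Let $X$ be the matrix with columns $x^k$, and denote its rows by $\bx_a\in\C^K$. Let
\[
\Gamma=\{(a,b,c)\in\Omega^3:a+b+c=0\},\qquad H_{ab}=\mathbf 1_{a+b\in\Omega},\qquad N_a=\sum_{b\in\Omega}H_{ab}=2n-|a|-1,
\]
and $N=\mathrm{diag}(N_a)$. For $W=(w^1,\dots,w^K)\in\cH^K$, let $F(W)$ be the tensor supported on $\Gamma$ with entries $\sum_kw^k_aw^k_bw^k_c$. Put $B=F(X)$.

We convert the input to the Fourier basis, multiply it by $p^{3/2}$, symmetrize it, and discard the entries outside $\Gamma$. By \eqref{eq:moments} the result is $\tilde B=B+\cE$. Here $\cE$ is symmetric, is supported on $\Gamma$, and satisfies $\cE_{-a,-b,-c}=\overline{\cE_{abc}}$ and $\|\cE\|_\infty\le(2p)^{3/2}\|E\|_\infty$.

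Let $A_a$ be the matrix with rows $\bx_b\circ\bx_c$, for $(a,b,c)\in\Gamma$. By Gaussian tails and Lemma~\ref{lem:gram}, w.o.p.
\begin{equation}\label{eq:basic}
\begin{gathered}
|x^k_a|=\tO(1),\qquad\|\bx_a\|^2\le2K_0,\qquad A_a^*A_a=N_a\Id+o(n),\\
\|B\|_F^2=\sum_a\|A_a\bx_a\|^2\le Cn^2K_0 .
\end{gathered}
\end{equation}

\subsection{Main technical theorem}

\begin{theorem}\label{thm:tech}
There is an algorithm running in time $\mathrm{poly}(p,\log(1/\varepsilon))$ and an event of overwhelming probability, depending only on $X$, on which the following holds. For every $\cE$ as above with
\begin{equation}\label{eq:noise}
\|\cE\|_\infty\le\sqrt{K_0/n},
\end{equation}
w.o.p.\ over its own randomness the algorithm maps $\tilde B$ to some $W\in\cH^K$ such that, after the $x^k$ are reordered and rotated,
\[
\|W-X\|_F\le C\|\cE\|_F/\sqrt n+\varepsilon .
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
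Take $c_0=\kappa/3$. Then $K\le K_0$ and \eqref{eq:noise} holds. Output the vectors with Fourier coefficients $w^k/\sqrt p$. Since $|\Gamma|\le p^2$, we have $\|\cE\|_F\le Cp^{5/2}\|E\|_\infty$, and the bound follows.
\end{proof}

We now prove Theorem~\ref{thm:tech}. The lemmas below supply events of overwhelming probability that depend only on $X$. The propositions assume these events, \eqref{eq:basic} and \eqref{eq:noise}.

\subsection{Subspaces}

Let $m$ be the largest power of two with $14m\le n$. We use the integer intervals
\[
I_0=(3m,4m],\qquad I=(3m,5m],\qquad J=(6m,8m].
\]
For $s\in[m]$, let $U_s$ and $V_s$ be the $2m\times K$ matrices with rows $\bx_{a+s}\circ\bar\bx_a$, for $a\in I$ and $a\in J$ respectively.

\begin{proposition}\label{prop:subspace}
We can compute $K$ and matrices $\hat U_s$, $s\in[m]$, such that $\|\hat U_sR_s-U_s\|\le C\kappa\sqrt m$ for some unitary matrices $R_s$.
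\end{proposition}

The main estimate concerns a model with three independent families of vectors.

\begin{lemma}\label{lem:lift}
Let $\bx_a,\by_a,\bz_a$ $(a\in\Z)$ be independent standard complex Gaussian vectors in $\C^K$, and let $\beta(a,b)=\bz_{a+b}^*(\bx_a\circ\by_b)$. Let $s\ne0$, and let $a$ and $b$ range over two intervals of at most $n$ integers each. Put
\[
M_{ab}=\beta(a+s,b)\,\overline{\beta(a,b+s)},
\]
and let $U$ and $V$ have rows $\bx_{a+s}\circ\bar\bx_a$ and $\by_{b+s}\circ\bar\by_b$. Then w.o.p.\ $\|M-UV^*\|\le5\kappa n$.
\end{lemma}
\begin{proof}
Put $f_{ab}=\bx_{a+s}\circ\by_b$ and $h_{ab}=\bx_a\circ\by_{b+s}$. By Lemma~\ref{lem:gram}, w.o.p.\ all these vectors have squared norm at most $2K_0$, and for each $j$ the matrix with columns $f_{ab}$, $a+b=j$, has squared norm at most $2n$. Condition on such $\bx$ and $\by$.

We have $M_{ab}=\bz^*f_{ab}h_{ab}^*\bz$ with $\bz=\bz_{a+b+s}$. For any matrix $G$, the form $\bz^*G\bz$ has mean $\operatorname{Tr}G$ and variance $\|G\|_F^2$. Hence $Y=M-UV^*$ is centered, its entries have variance at most $4K_0^2$, and its antidiagonals are independent. Take the antidiagonals as the summands in Theorem~\ref{thm:conc}(b). The norm of an antidiagonal is its largest entry, so $R=\tO(K_0)$. The matrices $\E YY^*$ and $\E Y^*Y$ are diagonal, so we may take $\sigma=2K_0\sqrt n$. Finally,
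\[
\E|\langle A,Y\rangle|^2=\sum_j\Big\|\sum_{a+b=j}\bar A_{ab}f_{ab}h_{ab}^*\Big\|_F^2\le2n\sum_{a,b}|A_{ab}|^2\|h_{ab}\|^2\le4nK_0\|A\|_F^2 ,
\]
so we may take $\nu^2=4nK_0$. Therefore $\|Y\|\le4K_0\sqrt n+\tO(K_0^{3/4}n^{1/2}+K_0n^{1/3})\le5\kappa n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:subspace}]
Define the $I\times J$ matrix
\begin{equation}\label{eq:Ms}
(M_s)_{ab}=B_{a+s,b,c}\,\overline{B_{a,b+s,c}},\qquad c=-(a+b+s),
\end{equation}
and define $\tilde M_s$ in the same way from $\tilde B$. The three modes use frequencies whose absolute values lie in the disjoint intervals $(3m,6m]$, $(6m,9m]$ and $(9m,14m]$. So Lemma~\ref{lem:lift} gives $\|M_s-U_sV_s^*\|\le5\kappa n$. By \eqref{eq:basic} and \eqref{eq:noise},
\[
\|\tilde M_s-M_s\|_F\le2\|\cE\|_\infty\|B\|_F+2m\|\cE\|_\infty^2\le C\kappa n .
\]
By Lemma~\ref{lem:gram}, $U_s/\sqrt{2m}$ and $V_s/\sqrt{2m}$ are within $o(1)$ of isometries. So $U_sV_s^*$ has rank $K$ and nonzero singular values $(2+o(1))m$, and $K$ is the number of singular values of $\tilde M_s$ above $m$. Let $\hat U_s$ be $\sqrt{2m}$ times the matrix of the top $K$ left singular vectors of $\tilde M_s$, and apply Wedin's theorem.
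\end{proof}

The next two steps do not depend on the orthonormal basis chosen for the column space of each $\hat U_s$. In analyzing them we may therefore assume that $R_s=\Id$ for all $s$.

\subsection{Products}

Let $\cD=\sum_{k\le K}e_k^{\otimes3}$, where $e_k$ is the $k$th basis vector.

\begin{proposition}\label{prop:product}
For all $s,t\ge1$ with $s+t\le m$, the program below computes a tensor $\Lambda_{s,t}\in(\C^K)^{\otimes3}$ whose flattenings have norm at most $2$ and which satisfies $\|\Lambda_{s,t}-\cD\|_\inj\le C\kappa$.
\end{proposition}

Fix $s$ and $t$. For $a\in I_0$ put
\[
w_1^0(a)=\bx_{a+s}\circ\bar\bx_a,\qquad w_2^0(a)=\bx_{a+s+t}\circ\bar\bx_{a+s},\qquad w_3^0(a)=\bx_a\circ\bar\bx_{a+s+t}.
\]
These are row $a$ of $U_s$, row $a+s$ of $U_t$, and the conjugate of row $a$ of $U_{s+t}$. Define $\hat w_i(a)$ in the same way from $\hat U_s,\hat U_t,\hat U_{s+t}$. The following lemma is proved in Appendix~\ref{app:moments}.

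\begin{lemma}\label{lem:moments}
With overwhelming probability:
\begin{itemize}
\item[(i)] $\frac1m\sum_{a\in I_0}\big(w_i^0(a)^{\otimes2}\big)\big(w_i^0(a)^{\otimes2}\big)^*\preceq C\,\Id$ for $i=1,2,3$;
\item[(ii)] for $\Lambda^0=\frac1m\sum_{a\in I_0}w_1^0(a)\otimes w_2^0(a)\otimes w_3^0(a)$, every flattening of $\Lambda^0-\cD$ has norm at most $C\kappa$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:product}]
Consider polynomials of degree at most four in the real and imaginary parts of $w_1,w_2,w_3\in\C^K$. A \emph{pseudo-expectation} is a real linear functional $\tilde\E$ on them, extended complex-linearly, with $\tilde\E1=1$ and $\tilde\E|f|^2\ge0$ whenever $\deg f\le2$. We search for one pseudo-expectation $\tilde\E_a$ for each $a\in I_0$. For a family of polynomials $f=(f_a)$, write $\cA[f]=\frac1m\sum_a\tilde\E_af_a$. With $C_1$ a large absolute constant, the constraints are
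\begin{gather}
\cA\big[(w_i-\hat w_i(a))(w_i-\hat w_i(a))^*\big]\preceq C_1\kappa^2\,\Id,\qquad
\cA\big[w_i^{\otimes2}(w_i^{\otimes2})^*\big]\preceq C_1\Id\qquad(i=1,2,3),\label{eq:sdp}\\
\text{every flattening of }\Lambda_{s,t}:=\cA[w_1\otimes w_2\otimes w_3]\text{ has norm at most }2.\notag
\end{gather}
This is a semidefinite program of polynomial size. By Proposition~\ref{prop:subspace} and Lemma~\ref{lem:moments}, evaluation at the points $w^0(a)$ satisfies the displayed constraints with constant slack. Mixing in a small multiple of the standard Gaussian measure shows that the feasible set contains a ball of inverse polynomial radius. By \eqref{eq:sdp} and Cauchy--Schwarz, all feasible moments are polynomially bounded. So the ellipsoid method finds a feasible point in polynomial time.

Take any feasible point and unit vectors $\alpha_1,\alpha_2,\alpha_3$. Put $f_i=\alpha_i^\top w_i$ and $f_i^0=\alpha_i^\top w_i^0(a)$. By \eqref{eq:sdp}, Proposition~\ref{prop:subspace} and Lemma~\ref{lem:moments}(i),
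\[
\cA|f_i-f_i^0|^2\le C\kappa^2,\qquad\cA|f_i|^4\le C,\qquad\cA|f_i^0|^4\le C .
\]
Now
\[
(\Lambda_{s,t}-\Lambda^0)(\alpha_1,\alpha_2,\alpha_3)=\cA\big[(f_1-f_1^0)f_2f_3+f_1^0(f_2-f_2^0)f_3+f_1^0f_2^0(f_3-f_3^0)\big].
\]
The form $\cA[f\bar g]$ is positive semidefinite on families of degree at most two. Two applications of Cauchy--Schwarz bound the first term by $(\cA|f_1-f_1^0|^2)^{1/2}(\cA|f_2|^4\,\cA|f_3|^4)^{1/4}\le C\kappa$. The other two terms are bounded in the same way. Lemma~\ref{lem:moments}(ii) finishes the proof.
\end{proof}

\subsection{Separation}

\begin{proposition}\label{prop:separate}
In polynomial time, w.o.p.\ over the algorithm's randomness, we can compute $v^1,\dots,v^K\in\C^{I_0}$ such that, after the signals are reordered and rotated, each $v^k$ is within $C\kappa\sqrt n$ of a unimodular multiple of the restriction of $x^k$ to $I_0$.
\end{proposition}

We first show how to solve for the phases. Angles and their distances are taken in $\R/2\pi\Z$.

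\begin{lemma}\label{lem:sync}
Let $\phi_1,\dots,\phi_m$ be unknown angles and let $\eta\le1/10$. Suppose that for all $s,t\ge1$ with $s+t\le m$ we are given $\psi(s,t)$ within $\eta$ of $\phi_s+\phi_t-\phi_{s+t}$. Then we can efficiently compute $\hat\phi_1,\dots,\hat\phi_m$ such that, for some $\omega$, each $\hat\phi_s$ is within $3\eta$ of $\phi_s+\omega s$.
\end{lemma}
\begin{proof}
Adding a linear function of $s$ to $\phi$ changes neither the hypothesis nor the conclusion. So assume $\phi_m=0$, and set $\hat\phi_m=0$. For $d=m/2,m/4,\dots,1$, suppose that $\hat\phi_s$ is within $3\eta$ of $\phi_s$ for all multiples $s$ of $2d$. We extend this to the odd multiples $s$ of $d$.

If $s\le m/2$, the two solutions of $2\hat\phi_s=\hat\phi_{2s}+\psi(s,s)$ are within $2\eta$ of $\phi_s$ and of $\phi_s+\pi$. For $s=d$ choose either. If it is the wrong one, add the linear function $\pi s/d$ to $\phi$, which does not affect the multiples of $2d$. For $d<s\le m/2$, the angle $\hat\phi_{s-d}+\hat\phi_d-\psi(s-d,d)$ is within $6\eta$ of $\phi_s$. Choose the solution closer to it, which is the right one because $8\eta<\pi/2$. Finally, for $s>m/2$ set $\hat\phi_s=\psi(s,m-s)-\hat\phi_{m-s}$. Its error is at most $\eta+2\eta$.
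\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:separate}]
Let $\gamma=C\kappa$ be the bound in Proposition~\ref{prop:product}, and let $\Lambda=\Lambda_{m/2,m/2}$. In one \emph{trial} we draw a standard complex Gaussian $g\in\C^K$, find unit vectors $\alpha,\alpha'$ maximizing $|\Lambda(\alpha,\alpha',g)|$ by a singular value decomposition, and put $h=\Lambda(\alpha,\alpha',\cdot)$. We accept $h$ if $\|h\|\ge1-5\gamma$.

We always have $\|h-\alpha\circ\alpha'\|\le\gamma$ and $\|\alpha\circ\alpha'\|_1\le1$. If $h$ is accepted, then
\[
\max_k|\alpha_k\alpha'_k|\ge\|\alpha\circ\alpha'\|^2\ge1-12\gamma ,
\]
so $h$ is within $25\gamma$ of a unimodular multiple of some $e_k$.

Conversely, fix $k$ and write $g=g_ke_k+g'$. By Theorem~\ref{thm:conc}(c) and the bound on the flattenings, $\|\Lambda(\cdot,\cdot,g')\|\le C\sqrt{\log p}$ with probability at least $1/2$. Independently, $\gamma|g_k|\ge C\sqrt{\log p}$ with probability $p^{-C^2/\gamma^2}$. When both happen, $\Lambda(\cdot,\cdot,g)/g_k$ is within $2\gamma$ of $e_ke_k^\top$. Then $|\alpha_k\alpha'_k|\ge1-4\gamma$, so $h$ is accepted and corresponds to this $k$. Since $\gamma$ is a constant, polynomially many trials find every $k$ w.o.p. Two accepted vectors correspond to the same $k$ exactly when their inner product has modulus above $1/2$. We keep one vector for each $k$.

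Fix $k$ and call its vector $h_m$. For $s<m$, the matrix $\Lambda_{s,m-s}(\cdot,\cdot,\bar h_m)$ is within $O(\kappa)$ of a unimodular multiple of $e_ke_k^\top$. Maximize $|\Lambda_{s,m-s}(\alpha,\alpha',\bar h_m)|$ over unit vectors and put $h_s=\alpha$. By Wedin's theorem there are angles $\phi_s$ with $h_s=e^{\im\phi_s}e_k+O(\kappa)$ for all $s\in[m]$. Hence
\[
\psi(s,t):=\arg\Lambda_{s,t}(h_s,h_t,\bar h_{s+t})=\phi_s+\phi_t-\phi_{s+t}+O(\kappa).
\]
Apply Lemma~\ref{lem:sync}, and let $x$ be $x^k$ rotated by the angle $-\omega$. Then
\[
\hat u_s:=e^{-\im\hat\phi_s}\hat U_sh_s=(x_{a+s}\bar x_a)_{a\in I}+O(\kappa\sqrt m)\qquad\text{for every }s\in[m].
\]
Let $G$ be the Hermitian $I_0\times I_0$ matrix with zero diagonal and $G_{a+s,a}=\hat u_s(a)$. Summing the squared errors over $s$ gives $\|G-x_{I_0}x_{I_0}^*\|_F\le C\kappa m$, since the diagonal contributes only $\tO(\sqrt m)$. Also $\|x_{I_0}\|^2=(1+o(1))m$ by Lemma~\ref{lem:gram}. Let $v^k$ be the top eigenvector of $G$, scaled to norm $\sqrt m$, and apply Wedin's theorem.
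\end{proof}

\subsection{Single signals}

\begin{proposition}\label{prop:single}
From $v^k$ and $\tilde B$ we can compute $y^k\in\cH$ within $C\sqrt{K_0}$ of the orbit of $x^k$.
\end{proposition}

We use the weighted inner product $\langle u,v\rangle_*=\frac1n\sum_aN_a\bar u_av_a$, which is real on $\cH$. Its norm satisfies $(1-1/n)\|u\|^2\le\|u\|_*^2\le2\|u\|^2$. Let $P_u$ be the projection onto $u$ that is orthogonal for this inner product. Let $\dot u=(\im au_a)_a$ be the tangent vector to the orbit of $u$, and note that $\langle u,\dot u\rangle_*=0$ for $u\in\cH$. For $x\in\cH$ define two operators on $\C^\Omega$, both self-adjoint for $\langle\cdot,\cdot\rangle_*$, by
\[
(S_x^\pm\delta)_a=\frac{x_a}{N_a}\sum_{b\in\Omega}H_{a,\pm b}\,\bar x_b\delta_b .
\]
The operator $S^-_x$ will govern the power method, and $S_x^+$ the Jacobian of $F$.

\begin{lemma}[spectral gap]\label{lem:gap}
With overwhelming probability, for each $x=x^k$,
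\[
S_x^\pm=P_x\mp\tfrac12P_{\dot x}+S_0^\pm+o(1),
\]
where $S_0^\pm$ is self-adjoint, vanishes on $x$ and $\dot x$, and has norm at most $1/3$ with respect to $\|\cdot\|_*$.
\end{lemma}
\begin{proof}
The symmetry $b\mapsto-a-b$ gives $\sum_bH_{ab}\,b=-aN_a/2$. By hypercontractivity,
\[
\sum_bH_{a,\pm b}|x_b|^2=N_a+\tO(n^{1/2}),\qquad\sum_bH_{a,\pm b}\,b\,|x_b|^2=\mp aN_a/2+\tO(n^{3/2}),
\]
and $\|x\|\asymp n^{1/2}$, $\|\dot x\|\asymp n^{3/2}$. So $x$ and $\dot x$ are orthogonal approximate eigenvectors, with eigenvalues $1$ and $\mp1/2$ and relative error $o(1)$. This gives the decomposition, with $S_0^\pm$ the compression of $S_x^\pm$ to their orthogonal complement.

The squared Hilbert--Schmidt norm of $S_x^\pm$ is $\sum_{a,b}H_{ab}|x_a|^2|x_b|^2/(N_aN_b)$. Its variance is $O(1/n)$, and its mean converges to
\[
\iint_{|u|,|v|,|u+v|\le1}\frac{du\,dv}{(2-|u|)(2-|v|)}\le2(\ln2)^2+2\int_0^1\frac{t\,dt}{4-2t}=2(\ln2)^2+2\ln2-1<1.35 .
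\]
Here the first term comes from the two quadrants with $uv<0$. On the other two we used $(2-|u|)(2-|v|)\ge4-2|u+v|$. Hence the squared Hilbert--Schmidt norm of $S_0^\pm$ is at most $1.35-1-\frac14+o(1)<\frac19$.
\end{proof}

The next lemma is proved in Appendix~\ref{app:local}.

\begin{lemma}\label{lem:local}
With overwhelming probability $\|B\|_\inj\le C\sqrt n$, and each $x=x^k$ satisfies:
\begin{itemize}
\item[(i)] for every $a\in\Omega$ and every interval $P$, $\ \sum_{(b,c):\,b\in P,\ (a,b,c)\in\Gamma}(B_{abc}\bar x_b\bar x_c-x_a)=\tO(\sqrt{nK_0})$;
\item[(ii)] $\|B(\cdot,\bar x,\bar x)-Nx\|\le Cn\sqrt{K_0}$;
\item[(iii)] $B(\cdot,\cdot,\bar x)=(H_{ab}x_ax_b)_{a,b}+o(n)$.
\end{itemize}
\end{lemma}

Since $B$ is invariant under rotations, both lemmas hold simultaneously for all points $x$ on the orbit of $x^k$. Also, since $\sum_\Gamma|u_av_bw_c|\le\|u\|_1\|v\|\|w\|$, assumption \eqref{eq:noise} gives
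\begin{equation}\label{eq:Einj}
\|\cE\|_\inj\le\sqrt{2n}\,\|\cE\|_\infty\le\sqrt{2K_0}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:single}]
\emph{Marching.} Write $v=v^k$, and let $x$ be the rotation of $x^k$ given by Proposition~\ref{prop:separate}. For $1\le a\le m/2$ put
\[
u_a=\frac1{m-a}\sum_{b:\ b,\,a+b\in I_0}\tilde B_{a,b,-a-b}\,\bar v_bv_{a+b},\qquad u_{-a}=\bar u_a .
\]
The unknown unimodular factor in $v$ cancels. With $B$ and $x$ in place of $\tilde B$ and $v$, the resulting vector would be within $\tO(\sqrt{K_0})$ of $x$ on these frequencies, by Lemma~\ref{lem:local}(i). Restoring $v$ changes it by at most $(C/n)\|B\|_\inj\cdot\sqrt n\cdot\kappa\sqrt n=O(\kappa\sqrt n)$. Restoring $\tilde B$ changes it by $O(\sqrt{K_0})$, by \eqref{eq:Einj}. So the error is $O(\kappa\sqrt n)$.

Now suppose $u$ has been defined for $|a|\le L$, where $L\ge m/2$, and pad it with zeros. For $L<a\le\min(n,3L/2)$ put $u_a=\tilde B(\cdot,\bar u,\bar u)_a/(2L-a+1)$ and $u_{-a}=\bar u_a$. The denominator is the number of terms in the contraction, and is at least $L/2$. By the same three estimates, the new error is at most $C$ times the old error plus $\tO(\sqrt{K_0})$. After $O(1)$ rounds we have $u\in\cH$ with $\|u-x\|=O(\kappa\sqrt n)$.

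\emph{Power method.} Let $\rho^2=\frac1n\sum_aN_a\asymp n$. By hypercontractivity we may assume $\|x\|_*=\rho+\tO(1)$. Rescale $u$ so that $\|u\|_*=\rho$, and iterate
\[
u\ \leftarrow\ \rho\,\Phi(u)/\|\Phi(u)\|_*,\qquad\Phi(u)=N^{-1}\tilde B(\cdot,\bar u,\bar u)\in\cH .
\]
Consider one step. Let $x$ now be the point of the orbit closest to $u$ in $\|\cdot\|_*$, and write $u=x+\delta$ with $d=\|\delta\|_*=O(\kappa\sqrt n)$. By minimality, $P_{\dot x}\delta=0$. Since $2\langle x,\delta\rangle_*+d^2=\rho^2-\|x\|_*^2=\tO(\sqrt n)$, we have $\|P_x\delta\|_*\le Cd^2/\sqrt n+\tO(1)$. For $\delta\in\cH$ we have $x_b\bar\delta_b=\bar x_{-b}\delta_{-b}$. So expanding $\Phi(x+\delta)$ and using Lemma~\ref{lem:local} and \eqref{eq:Einj} gives
\[
\Phi(u)=x+2S_x^-\delta+o(d)+O\big(d^2/\sqrt n+\sqrt{K_0}\big).
\]
By Lemma~\ref{lem:gap}, $\|\Phi(u)-x\|_*\le(\frac23+O(\kappa))d+C\sqrt{K_0}$.

In any inner product space, $\big\|z/\|z\|-x/\|x\|\big\|^2\le\|z-x\|^2/(\|z\|\|x\|)$. So rescaling multiplies this bound by at most $1+O(\kappa)$ and adds $\tO(1)$. The new distance to the orbit is therefore at most $0.9\,d+C\sqrt{K_0}$. Let $y^k$ be the iterate after $O(\log n)$ steps.
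\end{proof}

\subsection{Joint refinement}

\begin{proposition}\label{prop:joint}
From $y^1,\dots,y^K$ and $\tilde B$ we can compute, in time $\mathrm{poly}(p,\log(1/\varepsilon))$, some $W\in\cH^K$ such that $\|W-X\|_F\le C\|\cE\|_F/\sqrt n+\varepsilon$ after the $x^k$ are rotated.
\end{proposition}

Let $F'(W)$ denote the derivative of $F$ at $W$. The next lemma, proved in Appendix~\ref{app:jac}, says that $F'(X)$ is well conditioned away from the directions of the orbits. It too is unaffected by rotating the individual signals.

\begin{lemma}\label{lem:jac}
With overwhelming probability, for all $\Delta=(\Delta^1,\dots,\Delta^K)\in\cH^K$,
\[
\|F'(X)\Delta\|_F^2\ge n\sum_k\|(\Id-P_{\dot x^k})\Delta^k\|_*^2-o(n)\|\Delta\|_F^2 .
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:joint}]
Rotate each $x^k$ to be the point of its orbit closest to $y^k$ in $\|\cdot\|_*$. Then $\delta=y^k-x^k$ satisfies $\|\delta\|\le r:=C\sqrt{K_0}$ and $\langle\delta,\dot x^k\rangle_*=0$. Since $\langle\delta,\dot\delta\rangle_*=0$, also $\langle\delta,\dot y^k\rangle_*=0$. So $X$ lies in the known convex set
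\[
\cC=\Big\{W\in\cH^K:\ \langle w^k-y^k,\dot y^k\rangle_*=0,\ \ \|w^k-y^k\|\le2r\ \ \forall k;\ \ \sum_k|w_a^k|^2\le3K_0\ \ \forall a\Big\}.
\]
In fact $\cC$ contains the unit ball around $X$ in the affine space defined by the equalities.

We need two estimates. First, let $W\in\cC$ and $\Delta=W-X$. Each $\Delta^k$ is orthogonal to $\dot y^k$, and $\|\dot y^k-\dot x^k\|\le nr=o(\|\dot x^k\|)$. So Lemma~\ref{lem:jac} gives
\begin{equation}\label{eq:lowerJ}
\|F'(X)(W-X)\|_F\ge(1-o(1))\sqrt n\,\|W-X\|_F .
\end{equation}
Second, let $W_1,W_2\in\cC$ and $Z\in\cH^K$. Then $(F'(W_1)-F'(W_2))Z$ is a sum of six tensors on $\Gamma$. Up to a permutation of the modes, each has entries $\sum_kZ_a^k(W_1-W_2)_b^k(W_j)_c^k$ with $j\in\{1,2\}$. By Cauchy--Schwarz in $k$, its squared Frobenius norm is at most
\[
3K_0\sum_k\sum_{a,b}|Z_a^k|^2\,|(W_1-W_2)_b^k|^2\le3K_0(4r)^2\|Z\|_F^2 .
\]
Therefore
\begin{equation}\label{eq:stableJ}
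\|F'(W_1)-F'(W_2)\|\le CK_0=C\kappa\sqrt n .
\end{equation}

Start from any $W\in\cC$. Use the ellipsoid method to find $W^+\in\cC$ that minimizes
\[
\|F(W)+F'(W)(W^+-W)-\tilde B\|_F
\]
to within $\varepsilon$. Integrating \eqref{eq:stableJ} along the segment from $W$ to $X$ shows that the objective at $X$ is at most $\ell:=C\kappa\sqrt n\,\|W-X\|_F+\|\cE\|_F$. By the triangle inequality, $\|F'(W)(W^+-X)\|_F\le2\ell+\varepsilon$. By \eqref{eq:lowerJ} and \eqref{eq:stableJ}, the left side is at least $\frac12\sqrt n\,\|W^+-X\|_F$. Hence, for small $\kappa$,
\[
\|W^+-X\|_F\le\tfrac12\|W-X\|_F+(4\|\cE\|_F+2\varepsilon)/\sqrt n .
\]
Repeating this step $O(\log(p/\varepsilon))$ times proves the proposition.
\end{proof}

\subsection{Putting it all together}

We have required $\kappa$ to be smaller than finitely many absolute constants, and we fix such a value. Take the intersection of the events in \eqref{eq:basic}, in Lemmas~\ref{lem:moments}, \ref{lem:gap}, \ref{lem:local} and~\ref{lem:jac}, and in our applications of hypercontractivity and Lemmas~\ref{lem:gram} and~\ref{lem:lift}. There are polynomially many of them, and they depend only on $X$. On their intersection, Propositions~\ref{prop:subspace}, \ref{prop:product}, \ref{prop:separate}, \ref{prop:single} and~\ref{prop:joint} apply in turn to every $\cE$ satisfying \eqref{eq:noise}. This proves Theorem~\ref{thm:tech}. \qed

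\section{Proof of the low-degree threshold}

Rescaling does not change $\mathrm{MMSE}_D(q)$, so we continue to work with the $x^k$. Let $x$ have the law of $x^1$, and for a multiset $r$ write $x_r=\prod_{a\in r}x_a$. Let $e$ range over the zero-sum multisets of three frequencies. The observations are $Y_e=\sum_kx_e^k$ and the target is $Q=\sum_kx_q^k$. Neither $q$ nor any $e$ contains a pair of opposite frequencies. Hence $\E x_e=\E x_q=0$ and $\E|Q|^2\ge K$, and $\E x_e\bar x_{e'}=\chi_e\mathbf 1_{e=e'}$ with $\chi_e\in\{1,2\}$.

\subsection{Dual certificate}

For part (a) it suffices to construct a random variable $\Xi$ such that
\begin{equation}\label{eq:dual}
\E[f(Y)\bar\Xi]=\E[f(Y)\bar Q]\quad\text{whenever }\deg f\le D,\qquad\text{and}\qquad\E|\Xi|^2\le C .
\end{equation}
Indeed, then $\E|f-Q|^2=\E|f-\Xi|^2-\E|\Xi|^2+\E|Q|^2\ge\E|Q|^2-C$.

Define formal power series in the variables $t=(t_e)$ by
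\[
Z(t)=\E\exp\Big(\sum_et_ex_e\Big),\qquad\mu_r(t)=Z(t)^{-1}\,\E\Big[\bar x_r\exp\Big(\sum_et_ex_e\Big)\Big],
\]
where $r$ is $q$ or one of the triples. Their coefficients are real. Since $\mu_e(t)=\chi_et_e+(\text{higher terms})$, the family $\mu=(\mu_e)_e$ has a compositional inverse. So there are unique real numbers $w_\alpha$, indexed by multisets $\alpha$ of triples, with
\begin{equation}\label{eq:w}
\mu_q(t)=\sum_\alpha w_\alpha\,\mu(t)^\alpha .
\end{equation}
The series $\mu_q$ has no constant term, and no linear term by parity. So $w_\alpha=0$ for $|\alpha|\le1$.

For $\alpha=\{e_1,\dots,e_d\}$ with $d\le D$, put $(K)_d=K(K-1)\cdots(K-d+1)$ and
\[
\Xi_\alpha=\frac1{(K)_d}\sum_{k_1,\dots,k_d\text{ distinct}}x_{e_1}^{k_1}\cdots x_{e_d}^{k_d},\qquad\Xi=K\sum_{|\alpha|\le D}w_\alpha\Xi_\alpha .
\]
By independence of the signals,
\[
\E\big[\bar\Xi_\alpha e^{\sum_et_eY_e}\big]=Z(t)^K\mu(t)^\alpha,\qquad\E\big[\bar Qe^{\sum_et_eY_e}\big]=KZ(t)^K\mu_q(t).
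\]
Comparing coefficients up to degree $D$ and using \eqref{eq:w} gives the first part of \eqref{eq:dual}.

Since the $x_e$ are centered and orthogonal, the $\Xi_\alpha$ are orthogonal, and $\E|\Xi_\alpha|^2=\alpha!\,\chi^\alpha/(K)_d$. Here $\alpha!$ is the product of the factorials of the multiplicities. As $K\ge2D$, this is at most $(4d/K)^d$. Thus
\begin{equation}\label{eq:Xi}
\E|\Xi|^2\le K^2\sum_{d=2}^D\Big(\frac{4d}K\Big)^d\sum_{|\alpha|=d}w_\alpha^2 .
\end{equation}

\subsection{Counting labelings}

Let $\mu_{r,j}$ be the homogeneous part of $\mu_r$ of degree $j$. For a polynomial, let $\|\cdot\|_1$ be the sum of the absolute values of its coefficients.

\begin{lemma}\label{lem:count}
For $j\ge1$ we have $\|\mu_{r,j}\|_1\le(Cj)^{j/2}\,p^{(j+2-|r|)/2}$.
\end{lemma}
\begin{proof}
In terms of joint cumulants,
\[
\mu_{r,j}=\frac1{j!}\sum_{e_1,\dots,e_j}\mathrm{cum}(\bar x_r,x_{e_1},\dots,x_{e_j})\,t_{e_1}\cdots t_{e_j}.
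\]
Draw a root vertex with legs labeled by $-r$, and $j$ vertices with legs labeled by $e_1,\dots,e_j$. Since $\E x_ax_b=\mathbf 1_{a+b=0}$, Wick's formula says that the cumulant counts the perfect matchings of the legs that pair opposite labels and form a connected graph. So it suffices to count pairs consisting of a connected matching and a compatible labeling.

There are at most $(3j+4)^{(3j+4)/2}\le j!\,(Cj)^{j/2}$ matchings. Fix one that has a compatible labeling. The root has no loop. Delete the root, and sum the zero-sum constraints over a component of what remains. This shows that the legs of the root attached to that component have labels summing to zero. No nonempty proper part of $r$ sums to zero, so there is only one component. It has $j$ vertices and $(3j-|r|)/2$ edges. The labels on the edges outside a spanning tree determine all the others. So there are at most $p^{(3j-|r|)/2-(j-1)}$ labelings.
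\end{proof}

\begin{lemma}\label{lem:w}
For $d\ge2$ we have $\sum_{|\alpha|=d}|w_\alpha|\le(C\sqrt{dp})^d/p$ and $\max_{|\alpha|=d}|w_\alpha|\le(Cd)^d$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:count} there is $\lambda=C\sqrt{dp}$ such that $\|\mu_{e,j}\|_1\le\lambda^{j-1}$ and $\|\mu_{q,j}\|_1\le\lambda^j/p$ for $2\le j\le d$. The inverse $t(z)$ of $z=\mu(t)$ satisfies
\[
\chi_et_e(z)=z_e-\sum_{j\ge2}\mu_{e,j}(t(z)).
\]
For a series $f$ with homogeneous parts $f_j$, put $|f|_i=\sum_{j\le i}(6\lambda)^{-j}\|f_j\|_1$. This seminorm is submultiplicative. We claim that $|t_e|_i\le1/(3\lambda)$ for all $e$ and all $i\le d$. The terms of degree at most $i$ on the right side involve only the terms of $t(z)$ of degree less than $i$. So by induction
\[
|t_e|_i\le\frac1{6\lambda}+\sum_{j\ge2}\frac{\lambda^{j-1}}{(3\lambda)^j}=\frac1{3\lambda}.
\]
It follows that $|\mu_q(t(z))|_d\le p^{-1}\sum_{j\ge2}3^{-j}\le1/p$. Since $\mu_q(t(z))=\sum_\alpha w_\alpha z^\alpha$, this is the first bound.

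For the second, fix $\alpha$ with $|\alpha|=d$. Let $\Sigma$ consist of the frequencies that occur in $\alpha$ or $q$ and their negatives, so $|\Sigma|\le6d+8$. Set $t_e=0$ for all triples $e$ not contained in $\Sigma$. Then $\mu_e(t)=0$ for those triples, because $x_e$ has a centered factor independent of $(x_a)_{a\in\Sigma}$. So \eqref{eq:w} becomes the same identity for the model with frequency set $\Sigma$. By uniqueness, $w_\alpha$ is the same in both models. Lemma~\ref{lem:count} and the first bound hold for that model with $|\Sigma|$ in place of $p$, with the same proofs. Hence $|w_\alpha|\le(Cd)^d$.
\end{proof}

\subsection{Putting it all together}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
(a) By \eqref{eq:Xi} and Lemma~\ref{lem:w}, for an absolute constant $C_2$,
\[
\E|\Xi|^2\le\frac{K^2}p\sum_{d=2}^D\Big(\frac{C_2d^{5/2}\sqrt p}K\Big)^d .
\]
If $K\ge2C_2D^{5/2}\sqrt p$, this is at most $C_2^2\sum_{d\ge2}d^5\,2^{-(d-2)}=O(1)$. This completes the proof of \eqref{eq:dual}.

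(b) Let $M=M_1$ be the matrix in \eqref{eq:Ms}, whose entries are quadratic in $T$. The $(a,b)$ entry of $U_1V_1^*$ is the target $Q$ for the irreducible multiset $\{a+1,-a,b,-b-1\}$. Let $\varphi(z)=\Pr[\mathrm{Bin}(d,z/2)\ge3d/16]$ with $d=\lceil C\log p\rceil$. This is a polynomial of degree at most $d$ with coefficients $p^{O(1)}$. It is within $1/p$ of $0$ on $[0,\frac14]$ and within $1/p$ of $1$ on $[\frac12,2]$. Put $G=M\varphi(M^*M/4m^2)$.

With overwhelming probability $\|M-U_1V_1^*\|\le5\kappa n$, the top $K$ eigenvalues of $M^*M/4m^2$ lie in $[\frac12,2]$, and the others lie in $[0,\frac14]$. Then $G$ is within $1$ in spectral norm of the best rank-$K$ approximation of $M$. That approximation differs from $U_1V_1^*$ by a matrix of rank at most $2K$ and norm at most $10\kappa n$. So $\|G-U_1V_1^*\|_F^2\le C\kappa^2Kn^2$. By hypercontractivity $\E\|G-U_1V_1^*\|_F^4\le p^{O(\log p)}$, so the exceptional event adds only $o(1)$ to the expected squared error. Hence one of the $4m^2$ entries has mean squared error at most $C\kappa^2K\le\E|Q|^2/10$.
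\end{proof}

\appendix

\section{Omitted proofs}

\subsection{Proof of Lemma~\ref{lem:moments}}\label{app:moments}

Split $I_0$ into $O(1)$ classes, in each of which the sets $\{a,a+s,a+s+t\}$ are disjoint. We treat one class and sum the resulting bounds.

(i) The vectors $w_i^0(a)$ are independent copies of $\zeta=g\circ h$, where $g$ and $h$ are independent standard complex Gaussian vectors. We must show that the matrix with rows $\zeta_a\otimes\zeta_a$ has norm $O(\sqrt n)$. Write $g=(g'+g'')/\sqrt2$ and $h=(h'+h'')/\sqrt2$ with independent standard vectors, and put $\zeta'=g'\circ h'$ and $\zeta''=g''\circ h''$. The square of a standard complex Gaussian has mean zero, so $\E[g'_kg''_l\mid g]=g_kg_l/2$ for all $k,l$. Thus $\zeta\otimes\zeta=4\,\E[\zeta'\otimes\zeta''\mid g,h]$. By averaging, it suffices to bound
\[
Y=\sum_{a,k}\zeta'_{a,k}\,e_a(e_k\otimes\zeta''_a)^\top .
\]
Condition on the $\zeta''_a$. By Lemma~\ref{lem:gram} we may assume $\|\zeta''_a\|^2\le2K_0$ and $\|\sum_a\zeta''_a(\zeta''_a)^*\|\le2n$. We have $\E YY^*=\mathrm{diag}(K\|\zeta''_a\|^2)$ and $\E Y^*Y=\Id\otimes\sum_a\overline{\zeta''_a}(\zeta''_a)^\top$. So we may take $\sigma^2=2n$, $\nu^2=2K_0$ and $R=\tO(\sqrt{K_0})$. Theorem~\ref{thm:conc}(b) gives $\|Y\|\le C\sqrt n$.

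(ii) Let $Z_a=w_1^0(a)\otimes w_2^0(a)\otimes w_3^0(a)-\cD$. Its $(i,j,l)$ entry is
\[
(x_a^l\bar x_a^i)\,(x_{a+s}^i\bar x_{a+s}^j)\,(x_{a+s+t}^j\bar x_{a+s+t}^l)-\mathbf 1_{i=j=l},
\]
which is centered and has variance at most $8$. Distinct entries are uncorrelated. To see this, multiply the Gaussians by independent uniform phases. Each entry is multiplied by a character of the phases. This character is trivial if $i=j=l$, and otherwise it is nontrivial and determines $(i,j,l)$. The entries with $i=j=l$ are independent of each other.

So for any flattening of $\sum_aZ_a$ we may take $\nu^2=8m$, $\sigma^2=8mK_0^2$ and $R=\tO(K_0^{3/2})$. By Theorem~\ref{thm:conc}(b), its norm is at most $CK_0\sqrt m+\tO(n^{11/12})\le C\kappa m$. \qed

\subsection{Proof of Lemma~\ref{lem:local}}\label{app:local}

\emph{Injective norm.} Splitting $\Gamma$ by sign pattern writes $B$ as a sum of six tensors. Up to conjugation and reindexing, each is the tensor with entry $\sum_kx_a^kx_b^k\bar x_{a+b}^k$ at position $(a,b,a+b)$, for $a,b\in[n]$. Write $\bx_a=(\bx'_a+\by_a+\bz_a)/\sqrt3$ with independent standard vectors, and define $\beta$ from $\bx',\by,\bz$ as in Lemma~\ref{lem:lift}. Then $\E[\beta(a,b)\mid X]=3^{-3/2}B_{a,b,-a-b}$. This holds also for $a=b$, as in Appendix~\ref{app:moments}. By averaging, it suffices to bound the injective norm of the tensor with entries $\beta(a,b)$.

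Let $M^{(s)}$ be the matrix of Lemma~\ref{lem:lift} with shift $s$ and $a,b\in[n]$. For unit vectors $u,v$ supported on $[n]$,
\[
\sum_j\Big|\sum_{a+b=j}\beta(a,b)u_av_b\Big|^2=\sum_{a,b}|\beta(a,b)u_av_b|^2+\sum_{0<|s|<n}\sum_{a,b}M^{(s)}_{ab}\,(u_{a+s}\bar u_a)(v_b\bar v_{b+s}).
\]
The first sum is at most $\max|\beta(a,b)|^2=\tO(K)$. By Lemmas~\ref{lem:gram} and~\ref{lem:lift}, $\|M^{(s)}\|\le Cn$ for all these $s$. Since $\sum_{s,a}|u_{a+s}u_a|^2=1$, and likewise for $v$, Cauchy--Schwarz bounds the second sum by $Cn$.

For the remaining parts let $B'_{abc}=\sum_{l\ne k}x_a^lx_b^lx_c^l$ on $\Gamma$. This tensor is independent of $x=x^k$. The monomials $x_a^lx_b^lx_c^l$ are centered, and are orthogonal for distinct pairs $(l,\{a,b,c\})$.

(i) The contribution of $B'$ is centered with variance $O(nK)$. What remains is $x_a\sum_b(|x_b|^2|x_c|^2-1)$. The last sum has mean $O(1)$. It has variance $O(n)$, because each term shares variables with $O(1)$ others. Apply hypercontractivity.

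(ii) As in (i), $\sum_{b,c}|x_b|^2|x_c|^2=N_a+\tO(\sqrt n)$ for every $a$. So the signal $x$ itself contributes $Nx+\tO(n)$. Condition on $x$. Then $B'(\cdot,\bar x,\bar x)=\sum_{l\ne k}\zeta_l$, where the vectors $\zeta_l(a)=\sum_{b,c}x_a^lx_b^lx_c^l\,\bar x_b\bar x_c$ are independent and centered. By orthogonality,
\[
\E|\langle w,\zeta_l\rangle|^2\le C\sum_\Gamma|w_a|^2|x_b|^2|x_c|^2\le Cn\|w\|^2 .
\]
So we may take $\nu^2=CnK_0$, $\sigma^2=2n\nu^2$ and $R=\tO(n)$. Theorem~\ref{thm:conc}(b) bounds the norm of the sum by $Cn\sqrt{K_0}+\tO(n^{3/4}K_0^{1/2}+nK_0^{1/3})\le Cn\sqrt{K_0}$.

(iii) With $c=-a-b$, the difference of the two matrices has entries
\[
x_a\cdot H_{ab}(|x_c|^2-1)\cdot x_b+H_{ab}B'_{abc}\bar x_c .
\]
Condition on $B'$, whose entries are $\tO(\sqrt K)$, and treat $c>0$ and $c<0$ separately. The matrices $(H_{ab}(|x_c|^2-1))$ and $(H_{ab}B'_{abc}\bar x_c)$ then have independent centered antidiagonals. By Theorem~\ref{thm:conc}(a), their norms are $\tO(\sqrt n)$ and $\tO(\sqrt{nK})$. Since $\|x\|_\infty=\tO(1)$, the total is $o(n)$. \qed

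\subsection{Proof of Lemma~\ref{lem:jac}}\label{app:jac}

We have $(F'(X)\Delta)_{abc}=\sum_k(\Delta_a^kx_b^kx_c^k+x_a^k\Delta_b^kx_c^k+x_a^kx_b^k\Delta_c^k)$. Let $\Delta_a\in\C^K$ be row $a$ of $\Delta$. By the symmetry of $\Gamma$,
\[
\|F'(X)\Delta\|_F^2=3\sum_a\|A_a\Delta_a\|^2+6\sum_\Gamma\sum_{k,l}\Delta_a^k\bar\Delta_b^l\cdot x_b^k\,(x_c^k\bar x_c^l)\,\bar x_a^l .
\]
By \eqref{eq:basic}, the first term is $3n\sum_k\|\Delta^k\|_*^2+o(n)\|\Delta\|_F^2$. If $x_c^k\bar x_c^l$ is replaced by $\mathbf 1_{k=l}$, the second term becomes $6n\sum_k\langle\Delta^k,S^+_{x^k}\Delta^k\rangle_*$. The error in this replacement is at most $6\|Y\|\|\Delta\|_F^2$, where $Y$ has the $K\times K$ blocks
\[
Y_{ab}=H_{ab}\,\mathrm{diag}(\bx_b)\,(\bx_c\bx_c^*-\Id)\,\mathrm{diag}(\bar\bx_a),\qquad c=-a-b .
\]

We claim that $\|Y\|=o(n)$ w.o.p. Each block has norm $\tO(K)$. Each block row and block column has $O(1)$ blocks for which $|a|,|b|,|c|$ are not distinct, so these contribute $\tO(K)$. For the others, choose a uniformly random subset $\Sigma\subseteq[n]$, and let $Y_\Sigma$ keep the blocks with $|c|\in\Sigma$ and $|a|,|b|\notin\Sigma$. This part of $Y$ equals $8\,\E_\Sigma Y_\Sigma$.

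Condition on $\Sigma$ and on the rows $\bx_a$ with $|a|\notin\Sigma$, and treat each sign of $c$ separately. Then $Y_\Sigma$ has independent centered block antidiagonals. Since $\E(\bx_c\bx_c^*-\Id)^2=K\,\Id$, we may take $\sigma^2=\tO(nK)$ and $R=\tO(K)$. Theorem~\ref{thm:conc}(a) and averaging give $\|Y\|=\tO(\sqrt{nK})=o(n)$, as claimed.

Therefore
\[
\|F'(X)\Delta\|_F^2=3n\sum_k\langle\Delta^k,(\Id+2S^+_{x^k})\Delta^k\rangle_*+o(n)\|\Delta\|_F^2 .
\]
By Lemma~\ref{lem:gap}, $\Id+2S^+_{x^k}\succeq\frac13(\Id-P_{\dot x^k})-o(1)\Id$, and the lemma follows. \qed

\subsection{Proof of Corollary~\ref{cor:discrete}}\label{app:discrete}

Here $p$ may be odd, and we put $n=\lfloor(p-1)/2\rfloor$. Let $x^k$ be the unnormalized discrete Fourier transform of $\theta^k$. Then $x_1^k,\dots,x_n^k$ are independent standard complex Gaussians, and the third moment gives $\sum_kx_a^kx_b^kx_c^k$ whenever $a+b+c\equiv0\pmod p$. In particular it gives $B$. By Theorem~\ref{thm:tech} we obtain $y_a^k=e^{\im a\omega_k}x_a^k$ for $a\in[n]$, to any desired accuracy, with unknown angles $\omega_k$. We finish by solving three linear systems, each in $K$ unknowns.

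First take the disjoint triples $(a,b,c)$ with $a=n-j$, $b=\lfloor3n/4\rfloor-j$ and $c=p-a-b$, for $1\le j\le n/20$. Their moments are $\sum_ke^{-\im p\omega_k}y_a^ky_b^ky_c^k$. Solving for the $e^{-\im p\omega_k}$ determines each $\omega_k$ modulo $2\pi/p$, that is, up to a cyclic shift. So we may assume that $x_1^k,\dots,x_n^k$ are known. Next solve for the $x_0^k$ from the values $\sum_kx_0^k(|x_{2j}^k|^2-|x_{2j-1}^k|^2)$, $j\le n/2$. Finally, if $p$ is even, solve for the $x_{p/2}^k$ from $\sum_kx_{p/2}^kx_j^kx_{p/2-j}^k$, $j\le n/2$.

By Lemma~\ref{lem:gram}, w.o.p.\ each system has least singular value of order $\sqrt n$. So errors are amplified by at most a polynomial factor. \qed

\end{document}
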